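\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{construction}{Sign Construction}
\newtheorem*{remark}{Remark}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\voa}{\mathrm{VOA}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Matroidal Entropy Functions:\\ Signs of Permutations and Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The p-characteristic set of a matroid $M$ with rank function $\br_M$
consists of the integers $v\ge2$ for which $\log v\cdot\br_M$ is an entropy
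function. Chen, Cheng and Bai showed that it contains every $v\ge 2$ exactly
when $M$ is regular. In this paper, we give a short, self-contained proof.
Each basis of $M$ reads the rows of an array on three symbols as a
permutation, and the signs of these permutations are the maximal minors of a
totally unimodular matrix. The proof needs no excluded-minor theorem, no
linearization of arrays and no representation over a finite field. We also
show that a second assertion of those authors, that every whirl has the
p-characteristic set of $U_{2,4}$, is false.

Index terms---entropy function, regular matroid, sign of a permutation,
variable strength orthogonal array, whirl
\end{abstract}

\section{Introduction}
\label{intro}

Let $X_N=(X_i:i\in N)$ be discrete random variables indexed by a finite set
$N$. Their \emph{entropy function} assigns to $A\subseteq N$ the joint entropy
$H(X_A)$, and $\Gamma^*_N$ denotes the set of all such functions. Fujishige
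\cite{F78} observed that the members of $\Gamma^*_N$ are polymatroids, so one
may ask which multiples of a matroid rank function occur among them. For a
matroid $M$ on $N$ with rank function $\br_M$, the integer levels that occur
form the \emph{p-characteristic set}
\begin{equation*}
  \chi_M=\{v\in\Z: v\ge2,\ \log v\cdot\br_M\in\Gamma^*_N\}.
\end{equation*}
Essentially the same notion appears in the study of ideal secret sharing
\cite{BC94}, almost affine codes \cite{SA98}, partition representations
\cite{M99} and variable strength orthogonal arrays (VOAs) \cite{CCB21}.

Chen, Cheng and Bai \cite[Theorem 6]{CCB23} proved that $\chi_M$ contains all
integers $v\ge2$ if and only if $M$ is regular. The hard direction is to
deduce regularity. They use Tutte's excluded-minor theorem for regular
matroids, a result of Mat\'u\v{s} \cite{M99} on the Fano matroid, and a
computer search for its dual.

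The shortest earlier route that we know goes back to Beimel and Chor
\cite{BC94}, who proved the corresponding statement for secret sharing. It
combines three results: $2\in\chi_M$ forces $M$ to be binary; $3\in\chi_M$
forces $M$ to be ternary; and, by a theorem of Tutte with a short proof in
\cite{B75}, a matroid that is both is regular. The first two are obtained by
showing that arrays on two or three symbols are linear (see also
\cite{SA98,M99}), or from excluded minors \cite{AS19}. Recently, Beimel
\emph{et al.} \cite{BBFM26} showed that $6\in\chi_M$ alone implies
regularity. That statement includes the impossibility of Euler's 36 officers
as the case $M=U_{2,4}$.

In this paper, we bypass all of these results and write the totally
unimodular matrix down directly. In a VOA on three symbols, the columns of a
basis list every word once, so they define a permutation. Its sign behaves
like a determinant, because interchanging two coordinates of $\Z_3^r$ is an
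odd permutation. The array on two symbols is used only through the fact that
four rows can be split into two pairs in just three ways.

Two ingredients have precedents. For orthogonal arrays of strength two, our
sign is the $\sigma$-parity of Glynn and Byatt \cite{GB12}, whose behaviour
under an interchange of columns is \cite[Lemma 2.4]{FHW18}. Recovering a
matrix from the three-term Grassmann--Pl\"ucker relations is classical (see
\cite{BB19}); we include the short induction. Kalantari and Khazaei
\cite{KK26} use these relations at level five, after linearizing small
minors. Our contribution is the observation that the signs satisfy the
relations with no linearization at all.

Section \ref{pre} recalls matroids and VOAs. Section \ref{con} builds the
signs and the matrix. Section \ref{pst} completes the proof for regular
matroids and then, separately, disproves the assertion of \cite{CCB23} about
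whirls. Section \ref{disc} contains comments and a question.

\section{Preliminaries}
\label{pre}

\subsection{Matroids}

We follow the terminology of \cite{O11}. Throughout, $M=(N,\br)$ is a matroid
of rank $r=\br(N)$. It is \emph{regular} if it is the column matroid of a real
\emph{totally unimodular} matrix, that is, one whose square submatrices all
have determinant $0$ or $\pm1$. We use the exchange axiom: if $S$ and $B$ are
bases and $a\in S\setminus B$, then $S-a+c$ is a basis for some $c\in B$.

Tuples of elements are written by juxtaposition. A tuple is called
independent, or a basis, if its entries are distinct and form such a set. For
a matrix or array $\bU$ with columns indexed by $N$, we write $\bU(S)$ for the
columns indexed by the set or tuple $S$.

A real function $f$ on $N^r$, $r\ge2$, is \emph{alternating} if it changes
sign when two entries are interchanged. The \emph{three-term relation} for
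such a function is
\begin{multline}
  \label{gp}
  f(Jab)f(Jcd)+f(Jbc)f(Jad)\\ +f(Jca)f(Jbd)=0
\end{multline}
for all $J\in N^{r-2}$ and $a,b,c,d\in N$. Permuting $a,b,c,d$ changes the
left side at most by a sign. For any real $r\times N$ matrix $\bU$, the
function $f(S)=\det\bU(S)$ satisfies \eqref{gp}. Indeed, if the columns $J$
are dependent, every term is zero. Otherwise the left side is an alternating
trilinear form in the columns $a,b,c$ on the two-dimensional quotient by the
span of $J$.

\subsection{Variable strength orthogonal array}

Let $\Z_v=\{0,\ldots,v-1\}$, with arithmetic modulo $v$ when needed.

\begin{definition}[\cite{CCB21}]
  A $\voa(M,v)$ is an array $\bT$ over $\Z_v$ with $v^r$ rows and with columns
  indexed by $N$ such that, for all $A\subseteq N$, the subarray $\bT(A)$ has
  exactly $v^{\br(A)}$ distinct rows, all equally frequent.
\end{definition}

Thus the columns of a basis list each word of $\Z_v^r$ once. If
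$A\subseteq A'$ have the same rank, the entries of a row in $A$ determine its
entries in $A'$. The next lemma is known \cite{M99,CCB21}; we prove it for
completeness.

\begin{lemma}
  \label{array}
  Suppose that every element of $M$ lies in a circuit of size at least three.
  If $v\in\chi_M$, then a $\voa(M,v)$ exists.
\end{lemma}
\begin{proof}
  Let $X_N$ have entropy function $\log v\cdot\br$, and let $p_i$ be the
  distribution of $X_i$. If $I$ is a maximal independent subset of $A$, then
  the $X_i$, $i\in I$, are mutually independent and determine $X_A$. So for
  distinct $i,j$ in a circuit $C$ with $|C|\ge3$, and for $x_C$ in the support
  of $X_C$,
  \begin{equation*}
    \prod_{k\in C-i}p_k(x_k)=\Pr(X_C=x_C)=\prod_{k\in C-j}p_k(x_k).
  \end{equation*}
  Hence $p_i(x_i)=p_j(x_j)$. Since $X_i$ and $X_j$ are independent, every pair
  of their values occurs. Thus $X_i$ is uniform, and as $H(X_i)=\log v$, we can
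  label its values by $\Z_v$. Each $X_A$ is then uniform on $v^{\br(A)}$
  points, and the support of $X_N$ gives the rows of the array.
\end{proof}

\section{Constructions}
\label{con}

In this section $r\ge2$. We pass from arrays to signs, and from signs to a
matrix.

\subsection{From arrays to signs}

\begin{construction}
  Index the rows of a $\voa(M,3)$ by $\Z_3^r$ in any way. For $S\in N^r$, let
  $\pi_S:\Z_3^r\to\Z_3^r$ send the index of a row to its entries in the columns
  $S$. This map is a permutation exactly when $S$ is a basis. Put
  \begin{equation*}
    \varphi(S)=
    \begin{cases}
      \sgn\pi_S & \text{if $S$ is a basis},\\
      0 & \text{otherwise}.
    \end{cases}
  \end{equation*}
\end{construction}

Interchanging two entries of $S$ composes $\pi_S$ with an interchange of two
coordinates of $\Z_3^r$. The latter is a product of $3^{r-1}$ transpositions,
an odd number. So $\varphi$ is alternating.

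\begin{lemma}
  \label{two}
  If a $\voa(M,2)$ exists, then the six tuples in \eqref{gp} are not all
  bases.
\end{lemma}
\begin{proof}
  Suppose they are, and take the four rows with a given word in the columns
  $J$. On these rows, any two of the columns $a,b,c,d$ show each of
  $00,01,10,11$ once. So the four columns split the four rows into two pairs in
  four different ways. There are only three.
\end{proof}

\begin{proposition}
  \label{signs}
  If a $\voa(M,2)$ also exists, then $\varphi$ satisfies \eqref{gp}.
\end{proposition}
\begin{proof}
  We may assume that $Ja,Jb,Jc,Jd$ are independent, since otherwise all three
  terms vanish. By Lemma \ref{two} and symmetry, we may assume that $Jab$ is
  not a basis. Then $Ja$, $Jb$ and $Jab$ all have rank $r-1$. So there is a
  permutation $\sigma$ of $\Z_3^{r-1}$ which, in every row of the $\voa(M,3)$,
  sends the entries in $Ja$ to those in $Jb$. For every $e\in N$ we get
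  $\pi_{Jbe}=(\sigma\times\mathrm{id})\circ\pi_{Jae}$, and therefore
  \begin{equation*}
    \varphi(Jbe)=\varepsilon\,\varphi(Jae),\qquad
    \varepsilon=\sgn(\sigma\times\mathrm{id}).
  \end{equation*}
  The first term of \eqref{gp} is zero, and the other two add up to
  $\varepsilon\,\varphi(Jad)\bigl(\varphi(Jac)+\varphi(Jca)\bigr)=0$.
\end{proof}

\subsection{From signs to a matrix}

\begin{proposition}
  \label{matrix}
  Let $\varphi:N^r\to\{0,\pm1\}$ be alternating, nonzero exactly on the bases
  of $M$, and satisfy \eqref{gp}. Then $M$ is regular.
\end{proposition}
\begin{proof}
  Order a basis $B$ so that $\varphi(B)=1$. Define an $r\times N$ matrix by
  \begin{equation}
    \label{entries}
    \bU_{i,e}=\varphi(B\text{ with its $i$th entry replaced by }e).
  \end{equation}
  Then $\bU(B)$ is the identity matrix. Let $\delta(S)=\det\bU(S)$. We show
  that $\delta(S)=\varphi(S)$ by induction on the number $k$ of entries of $S$
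  outside $B$. For $k\le1$ this follows from \eqref{entries}, as both functions
  are alternating.

  Let $k\ge2$, and reorder $S$ as $Jab$ with $a,b\notin B$. We may assume that
  $f(S)\ne0$ for some $f\in\{\varphi,\delta\}$. The tuples on which $f$ is
  nonzero are the bases of a matroid, namely $M$ or the column matroid of
  $\bU$, and $B$ is one of them. Two exchanges give $c,d\in B$ with
  $f(Jcd)\neq0$. By induction, $\delta$ and $\varphi$ agree on the five tuples
  in \eqref{gp} other than $Jab$. Both satisfy \eqref{gp}, and the coefficient
  of the value at $Jab$ is nonzero. So they agree on $Jab$ too.

  Thus $\bU$ represents $M$, and its $r\times r$ minors are $0$ or $\pm1$.
  Every smaller minor equals one of these up to sign: adjoin the columns of
  $\bU(B)$ that correspond to the omitted rows.
\end{proof}

\begin{example}
  The rows $(x,y,x-y)$, indexed by $(x,y)\in\Z_3^2$, form a $\voa(U_{2,3},3)$.
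  Here $\pi_{12}$ is the identity, $\pi_{32}$ is a product of two $3$-cycles,
  and $\pi_{13}$ is a product of three transpositions. With $B=12$, formula
  \eqref{entries} gives
  $\bU=\left[\begin{smallmatrix}1&0&1\\0&1&-1\end{smallmatrix}\right]$.
\end{example}

\section{P-characteristic sets of regular matroids and whirls}
\label{pst}

\subsection{Regular matroids}

The easy direction uses the usual construction, as in \cite{BC94,CCB23}.

\begin{proposition}
  \label{easy}
  If $M$ is regular, then every integer $v\ge2$ belongs to $\chi_M$.
\end{proposition}
\begin{proof}
  Represent $M$ by a totally unimodular matrix $\bU$, with redundant rows
  deleted so that $r$ rows remain. Let $X_N=\mathbf{x}\bU \bmod v$, where
  $\mathbf{x}$ is uniform on $\Z_v^r$. Given $A\subseteq N$, extend a maximal
  independent subset $I$ of $A$ to a basis $B$. Since $\det\bU(B)=\pm1$, the
  inverse of $\bU(B)$ is integral. Hence $X_B$ is uniform on $\Z_v^r$, and each
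  column of $\bU$ has integer coordinates in the basis $\bU(B)$. For a column
  in $A$ these coordinates vanish outside $I$. So $X_I$ determines $X_A$, and
  $H(X_A)=|I|\log v=\br(A)\log v$.
\end{proof}

\begin{proposition}
  \label{hard}
  If $2,3\in\chi_M$, then $M$ is regular.
\end{proposition}
\begin{proof}
  Take a counterexample with $|N|$ least. Discarding a random variable shows
  that $2,3\in\chi_{M\setminus e}$, so $M\setminus e$ is regular for each $e$.
  Hence $e$ is not a loop, a parallel element or a coloop. Otherwise we could
  represent $M$ by adding to a totally unimodular matrix a zero column, a
  repeated column or a new diagonal block $[1]$.

  So every element lies in a circuit of size at least three, and $r\ge2$.
  Lemma \ref{array} gives a $\voa(M,2)$ and a $\voa(M,3)$. By Propositions
  \ref{signs} and \ref{matrix}, $M$ is regular, a contradiction.
\end{proof}

Together, Propositions \ref{easy} and \ref{hard} prove the main theorem.

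\begin{theorem}
  \label{main}
  A matroid $M$ is regular if and only if $\chi_M=\{v\in\Z:v\ge2\}$.
\end{theorem}

\subsection{Whirls}

Proposition 9 of \cite{CCB23} asserts that $\chi_{\W^r}=\chi_{U_{2,4}}$ for
every whirl $\W^r$, and Theorem 7 there extends this to sums of whirls and
regular matroids. We show that these statements fail. Nothing in this
subsection is needed for Theorem \ref{main}.

The whirl $\W^r$ has spokes $b_1,\ldots,b_r$ and rim elements
$a_1,\ldots,a_r$. We use only that the spokes form a basis, that the rim is a
basis, and that each $\{b_i,a_i,b_{i+1}\}$ is a circuit, where $b_{r+1}=b_1$.
The following parity argument is in the spirit of Mann's obstruction to
orthogonal mates \cite{M44}.

\begin{lemma}
  \label{coset}
  Let $q$ be a power of an odd prime $p$, let $G$ be a transitive permutation
  group on $2q$ points, and let $s$ be any permutation of these points. Then
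  the elements of $sG$ cannot all have exactly one fixed point.
\end{lemma}
\begin{proof}
  Let $P$ be a Sylow $p$-subgroup of $G$. For a point $x$, the stabilizers
  satisfy $|G:P|\,|P:P_x|=2q\,|G_x:P_x|$. So the orbit size $|P:P_x|$ is a
  multiple of $q$. It is also a power of $p$ not exceeding $2q$. Thus $P$ has
  two orbits, each of size $q$.

  Let $m$ count the points $x$ with $s^{-1}x$ in the orbit of $x$. As many
  points pass from the first orbit to the second as pass back, so $m$ is even.
  Each of these $m$ points is fixed by $|P|/q$ elements of $sP$, and the other
  points by none. The average number of fixed points on $sP$ is therefore
  $m/q$, which is not $1$ because $q$ is odd.
\end{proof}

\begin{proposition}
  \label{whirl}
  If $v$ is twice an odd prime power and $r>v^2$, then $v\notin\chi_{\W^r}$.
\end{proposition}
\begin{proof}
  Otherwise Lemma \ref{array} gives a $\voa(\W^r,v)$. Any two of the columns
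  $b_i,a_i,b_{i+1}$ show all pairs of symbols and determine the third column.
  So the rows with symbol $t$ in column $a_i$ define a permutation $s_{i,t}$ of
  $\Z_v$, sending the entry in $b_i$ to the entry in $b_{i+1}$. The set
  $\Sigma_i=\{s_{i,t}:t\in\Z_v\}$ can send any symbol to any symbol. Renaming
  the symbols in the columns $b_2,\ldots,b_r$ in turn, we may assume that
  $\Sigma_1,\ldots,\Sigma_{r-1}$ contain the identity.

  Since the spokes form a basis, the rows with rim entries $t_1,\ldots,t_r$
  correspond bijectively to the fixed points of $s_{r,t_r}\cdots s_{1,t_1}$.
  Since the rim is a basis, every element of $\Sigma_r\cdots\Sigma_1$ thus has
  exactly one fixed point.

  Regard permutations as real $v\times v$ matrices. Let $V_0$ be the span of
  the identity and $V_k$ the span of $\Sigma_k\cdots\Sigma_1$. The chain
  $V_0\subseteq\cdots\subseteq V_{r-1}$ has $r>v^2$ nonzero terms, so
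  $V_{k-1}=V_k$ for some $1\le k\le r-1$. Then $V_{k-1}$ contains the identity
  and is closed under left multiplication by $\Sigma_k$. Hence it contains the
  finite transitive group $G$ generated by $\Sigma_k$.

  Fix $s\in\Sigma_r$. The linear form
  \begin{equation*}
    Y\mapsto\tr(sY)-\frac1v\sum_{x,y}Y_{x,y}
  \end{equation*}
  takes a permutation $Y$ to the number of fixed points of $sY$, minus one. It
  vanishes on $\Sigma_{r-1}\cdots\Sigma_1$, hence on $V_{r-1}$, hence on $G$.
  This contradicts Lemma \ref{coset}.
\end{proof}

A pair of orthogonal Latin squares of order $10$ exists \cite{BSP60}, and such
a pair is a $\voa(U_{2,4},10)$. We obtain the following.

\begin{theorem}
  For $r\ge101$, the level $10$ belongs to $\chi_{U_{2,4}}$ but not to
  $\chi_{\W^r}$.
\end{theorem}

As whirls are $3$-connected, this contradicts both Proposition 9 and Theorem 7
of \cite{CCB23}. The gap there is the last step of the proof of Proposition 9,
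where the enlarged array is stated, without verification, to be a VOA.

\section{Discussion}
\label{disc}

\subsection{Why signs work}

By the Frobenius--Zolotarev lemma, the sign of an invertible linear map of
$\Z_3^r$ is its determinant, read as $\pm1$. This explains the construction
but is not used in it, since a sign is defined whether or not the map is
linear. One can also view $\varphi$ as an orientation of $M$, and Propositions
\ref{signs} and \ref{matrix} are related to the fact that orientable binary
matroids are regular \cite{BL78}.

\subsection{Other levels}

The number $3$ matters only in showing that $\varphi$ is alternating. At level
$v$, interchanging two coordinates is a product of $v^{r-2}\binom v2$
transpositions, which is odd whenever $v\equiv3\pmod4$. So the same proof
shows that $M$ is regular as soon as $\chi_M$ contains $2$ and any one such
$v$.

\subsection{The remaining levels of a whirl}

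Whirls are representable over every field with at least three elements
\cite{O11}, so $\chi_{\W^r}$ contains all prime powers other than $2$. Pairing
independent random vectors shows that a p-characteristic set is closed under
products. Thus $\chi_{\W^r}$ does contain every $v\ge3$ with
$v\not\equiv2\pmod4$. Proposition \ref{whirl} settles only some of the other
levels.

\begin{question}
  Does some $v\equiv2\pmod4$ belong to $\chi_{\W^r}$ for all $r$?
\end{question}

\end{document}
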